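\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\RequirePackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\qed}{\hfill $\square$\par\medskip}
\newcommand{\proof}{\noindent\textit{Proof: }}

\begin{document}
\title{Sharp bounds for gaps and ties between cluster sizes in $2D$ critical percolation}
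\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In critical bond percolation on a $2n\times 2n$ box of the square lattice, the largest clusters have sizes of order $s(n)=n^2\pi(n)$, where $\pi(n)$ is the one-arm probability. Van den Berg and Conijn \cite{BC13} proved that the gaps between these sizes are also of order $s(n)$. Their theorem concerns a fixed number of clusters and gives no rate.

We determine the probability of a small gap up to universal constants, for gaps of every size, including zero, and uniformly in the rank. For $k\le n$, the $k$-th gap is at most $g$ with probability of order $\min\{1,k(g+1)/s(n/\sqrt k)\}$. For the smallest of the first $k$ gaps, the prefactor $k$ becomes $k^2$. We also prove a local limit theorem for the sizes of the largest clusters, and two-sided bounds for the probability that the cluster of the origin has exactly $m$ vertices.
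\end{abstract}

\begin{center}
{\small {\it 2020 Mathematics Subject Classification.} 60K35.}
\end{center}

\section{Introduction and statement of main results}

This paper is about bond percolation on $\Z^2$ at $p=1/2$; see \cite{G99} for the model and for the RSW, FKG and BK inequalities. Put $\Lambda_r=[-r,r]^2\cap\Z^2$, $\Lambda_r(z)=z+\Lambda_r$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. For real $r\ge1$ define
\[
 \pi(r)=\prob(O\lra\partial\Lambda_{\lfloor r\rfloor}),\qquad s(r)=r^2\pi(r).
\]
The \emph{clusters} of a subgraph of $\Z^2$ are the connected components formed by its vertices and its open edges. The \emph{size} $|\cD|$ of a cluster $\cD$ is its number of vertices. Let $S_1\ge S_2\ge\cdots$ be the sizes of the clusters of $\Lambda_n$, followed by zeros, and let
\[
 \Delta_i=S_i-S_{i+1}
\]
be the $i$-th gap. The dependence on $n$ is left implicit.

Borgs, Chayes, Kesten and Spencer \cite{BCKS99,BCKS01} showed that $S_i$ is of order $s(n)$ for each fixed $i$. J\'arai \cite{J03} proved that $\Delta_i$ is at least of order $\sqrt{s(n)}$, and conjectured that the true order is $s(n)$. This was confirmed by van den Berg and Conijn \cite{BC13}: given $k$ and $\delta>0$, there is an $\varepsilon>0$ with $\prob(\min_{i\le k}\Delta_i\le\varepsilon s(n))<\delta$ for all large $n$. To our knowledge this is the best result so far. It leaves open how the probability depends on $\varepsilon$ and $k$, and how likely an exact tie is. Our main theorem answers these questions. We write $A\asymp B$ if $A/B$ lies between two positive constants.

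\begin{theorem}\label{thm:gaps}
For all integers $1\le k\le n$ and $g\ge0$,
\begin{align}
 \prob(\Delta_k\le g)&\asymp\min\Big\{1,\ \frac{k\,(g+1)}{s(n/\sqrt k)}\Big\},\label{eq:one}\\
 \prob(\exists i\le k:\ \Delta_i\le g)&\asymp\min\Big\{1,\ \frac{k^2(g+1)}{s(n/\sqrt k)}\Big\}.\label{eq:min}
\end{align}
The constants do not depend on $n$, $k$ or $g$.
\end{theorem}

\noindent\textbf{Remarks:} {\it (i) For fixed $k$, the probability estimated in \cite{BC13} is thus of order $\varepsilon+1/s(n)$, uniformly in $\varepsilon\in[0,1]$. The two largest clusters have equal size with probability of order $1/s(n)$.

(ii) The probability of a tie among the $k+1$ largest clusters tends to zero if and only if $k^2=o(s(n/\sqrt k))$. Both right-hand sides equal $1$ at $k=n$, so the range $k\le n$ covers the whole transition.

(iii) As in \cite{J03} and \cite{BC13}, we condition on the configuration outside open circuits in boxes of a scale $t$, which turns a cluster size into a sum of independent variables. Those papers apply a concentration inequality at one scale. We estimate Fourier transforms instead, and for each frequency $\theta$ we use the scale with $s(t)\asymp1/|\theta|$. Camia, Garban and Newman \cite{CGN16} matched scales to frequencies in a similar way to obtain a smooth density for the critical Ising magnetization. Our lower bounds combine the Fourier estimate with versions of the gluing and steering arguments of \cite{BC12}.}

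\medskip
The next theorem gives exact asymptotics for a fixed number of clusters. Let $W_k=\{x\in\mathbb R^k:x_1\ge\dots\ge x_k>0\}$. For $m\in\Z^k$, let $\aut(m)$ be the number of permutations of the coordinates that fix $m$.

\begin{theorem}\label{thm:llt}
Fix $k\ge1$, and let $n\to\infty$ along any sequence for which $(S_1,\dots,S_k)/s(n)$ converges in distribution.
\begin{enumerate}[(i)]
\item The limit has a density $f$ on $W_k$ that is locally Lipschitz and strictly positive. Uniformly over $m\in\Z^k$ with $m/s(n)$ in a compact subset of $W_k$,
\[
 \prob(S_1=m_1,\dots,S_k=m_k)=(1+o(1))\,\frac{f(m/s(n))}{\aut(m)\,s(n)^k}.
\]
\item If $k\ge2$, then for integers $0\le g=o(s(n))$,
\[
 \prob(\exists i\le k-1:\ \Delta_i\le g)=(\kappa+o(1))\,\frac{2g+1}{s(n)},
\]
where $\kappa=\frac12\sum_{i=1}^{k-1}\int_{W_{k-1}}f(x_1,\dots,x_i,x_i,\dots,x_{k-1})\,dx\in(0,\infty)$.
\end{enumerate}
\end{theorem}

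By tightness, every sequence has a subsequence to which Theorem \ref{thm:llt} applies. We do not address the uniqueness of the limit. For site percolation on the triangular lattice, the largest clusters were shown to converge by Camia, Conijn and Kiss \cite{CCK}. As they note, the results of \cite{BC13}, \cite{BC12} and \cite{K14} imply that the limiting size has no atoms, has full support, and has a stretched exponential upper tail. These properties do not give the existence of a density.

Finally, our estimates apply to the cluster $\cC(O)$ of the origin in the whole lattice.

\begin{theorem}\label{thm:origin}
Uniformly in $m\ge1$, we have $\prob(|\cC(O)|=m)\asymp m^{-1}\,\prob(|\cC(O)|\ge m)$.
\end{theorem}

\section{Notation and Preliminaries}

\subsection{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. They are universal, except for a dependence on parameters that are fixed in the statement at hand. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $\|\cdot\|$ for the maximum norm of a vector, and $A_{r,R}(z)=\Lambda_R(z)\setminus\Lambda_r(z)$. A \emph{circuit in} an annulus is always required to surround its centre. A \emph{list} is a finite multiset.

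Apart from RSW, FKG and BK, we need two results from the percolation literature.

\begin{theorem}\textbf{(\cite{BK85}, \cite{BCKS01})}\label{thm:pi}
There is an $\alpha>0$ such that, for $1\le r\le R$,
\[
 c(R/r)^{\alpha}\le\pi(r)/\pi(R)\le C(R/r)^{1/2}.
\]
\end{theorem}

\begin{theorem}\textbf{(\cite{BCKS99} Prop.~6.3; \cite{BCKS01} Thms.~3.1, 3.3)}\label{thm:bcks}
\begin{enumerate}[(i)]
\item For all $n\ge1$ and $x>0$, $\prob(S_1\ge xs(n))\le Ce^{-cx}$.
\item For every $a>0$, $\liminf_{n\to\infty}\prob(S_1<as(n))>0$.
\end{enumerate}
\end{theorem}

We record some standard consequences. By Theorem \ref{thm:pi} and the monotonicity of $\pi$,
\begin{equation}\label{eq:s}
 c\,R/r\le s(R)/s(r)\le (R/r)^2\qquad(1\le r\le R).
\end{equation}
For $x\ge1$ put
\[
 L(x)=\min\{r\in\mathbb N:s(r)\ge x\},\qquad \nu(x)=(n/L(x))^2 .
\]
Then $x\le s(L(x))\le4x$, and \eqref{eq:s} gives
\begin{equation}\label{eq:nu}
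 c\,\frac yx\le\frac{\nu(x)}{\nu(y)}\le C\Big(\frac yx\Big)^2\quad(1\le x\le y),\qquad
 \nu(s(r))\asymp\Big(\frac nr\Big)^2\quad(s(r)\ge1).
\end{equation}
Since $\prob(O\lra v)\le C\pi(\|v\|)^2$ for $v\neq O$, Theorem \ref{thm:pi} also gives
\begin{equation}\label{eq:sums}
 \sum_{j=1}^r\pi(j)\le Cr\pi(r),\qquad\sum_{v\in\Lambda_r}\prob(O\lra v)\le Cr^2\pi(r)^2.
\end{equation}

Let $N(x)$ be the number of clusters of $\Lambda_n$ of size at least $x$. A cluster of the origin either reaches $\partial\Lambda_{L(x)}$ or lies in $\Lambda_{L(x)}$. Hence, by \eqref{eq:sums} and Markov's inequality,
\begin{equation}\label{eq:tail}
 \prob(|\cC(O)|\ge x)\le C\pi(L(x))\le\frac{Cx}{L(x)^2},\qquad\text{and so}\qquad \E N(x)\le C\nu(x).
\end{equation}

Let $A\subset\Lambda_{2t}$ and $B\subset\Z^2$. If $u\lra B$ and $v\lra B$, then either $u\lra v$ or the two events occur disjointly. By BK their covariance is at most $\prob(u\lra v)$. Therefore, by \eqref{eq:sums},
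\begin{equation}\label{eq:var}
 \mathrm{Var}\,|\{v\in A:v\lra B\}|\le Cs(t)^2 .
\end{equation}

\subsection{Good boxes}\label{sec:good}

Let $t\ge1$ be an integer. A \emph{$t$-circuit} is a circuit $\gamma$ in some annulus $A_{t,2t}(z)$. Its \emph{inner edges} are the edges with midpoint in its interior $\inte(\gamma)$. The variable
\[
 X_\gamma=|\{v\in\inte(\gamma)\cap\Z^2:v\lra\gamma\}|
\]
depends only on these edges. For $z\in5t\Z^2$, call the box $\Lambda_{2t}(z)$ \emph{good} if $A_{t,2t}(z)$ contains an open circuit, and let $\gamma_z$ be the outermost one. For a cluster $\cD$ of $\Lambda_n$ let
\[
 G_t(\cD)=\{z\in5t\Z^2:\ \Lambda_{2t}(z)\subset\Lambda_n\text{ is good and }\gamma_z\subset\cD\}.
\]

Let $\cF_t$ be the $\sigma$-field generated by the circuits $\gamma_z$ of the good boxes in $\Lambda_n$, and by the states of all edges of $\Lambda_n$ other than their inner edges. Given $\cF_t$, the inner edges are independent and open with probability $1/2$. If $\cD$ is not contained in one of the sets $\inte(\gamma_z)$, then
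\begin{equation}\label{eq:dec}
 |\cD|=|\cD^\circ|+\sum_{z\in G_t(\cD)}X_{\gamma_z},
\end{equation}
where $\cD^\circ$ is the part of $\cD$ outside these sets. The sets $\cD^\circ$ and $G_t(\cD)$ are determined by $\cF_t$, because an excursion into $\inte(\gamma_z)$ can be replaced by an arc of $\gamma_z$.

Put $\mathrm{diam}(\cD)=1+\max_{u,v\in\cD}\|u-v\|$, and let $\bC_r$ be the set of clusters of $\Lambda_n$ with diameter at least $r$. Thus $\bC_1$ contains all clusters. If $r\ge6t$, then \eqref{eq:dec} applies to every $\cD\in\bC_r$, and $\cD$ has the same diameter as $\cD^\circ$.

Most of our constructions use one increasing event. Let $E_t(z)$ be the event that
\begin{itemize}
\item both $A_{t,2t}(z)$ and $A_{8t,9t}(z)$ contain open circuits, and $\Lambda_t(z)\lra\partial\Lambda_{9t}(z)$;
\item at least $c_0s(t)$ vertices of $\Lambda_t(z)$ are connected to $\partial\Lambda_{2t}(z)$.
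\end{itemize}
The number of vertices in the second item has mean at least $cs(t)$ and satisfies \eqref{eq:var}. By the Paley--Zygmund inequality, RSW and FKG, we can fix $c_0,p_0\in(0,1)$ such that $\prob(E_t(z))\ge p_0$ for all $t$. We use this event in three ways.

\medskip\noindent\emph{Many clusters.} Take $t=L(2x/c_0)$. With probability at least $c$, the event $E_t(z)$ occurs and $\Lambda_{9t}(z)$ is not connected to $\partial\Lambda_{18t}(z)$. Then $\Lambda_{18t}(z)$ contains a cluster of $\Z^2$ of size at least $2x$. If $\nu(x)$ is large, $\Lambda_n$ contains $c\nu(x)$ disjoint translates of $\Lambda_{18t}$. So there is a $c_1\in(0,1)$ with
\begin{equation}\label{eq:many}
 \prob\big(N(2x)\le c_1\nu(x)\big)\le Ce^{-c\nu(x)}\qquad(x\ge1).
\end{equation}

\noindent\emph{Nets} (compare \cite{BC12,K14}). Let $\cN(t,\ell)=\bigcap_{z\in5t\Lambda_\ell}E_t(z)$. This event depends on the edges of $\Lambda_{(5\ell+9)t}$, and by FKG it has probability at least $p_0^{|\Lambda_\ell|}$. The outer circuits around neighbouring points $z$ intersect. Hence on $\cN(t,\ell)$ all the circuits $\gamma_z$, $z\in5t\Lambda_\ell$, lie in one cluster of $\Lambda_{(5\ell+9)t}$, of size at least $c_0|\Lambda_\ell|s(t)$.

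\medskip\noindent\emph{Attaching good boxes to a path.} Let $\Gamma$ be a deterministic path or circuit that fits in no translate of $\Lambda_{9t}$. Let $z'\in20t\Z\times5t\Z$ be such that $\Gamma$ misses $\Lambda_{3t}(z')$ but meets the vertical half-line below $z'$. Move $z'$ down in steps of length $5t$, and let $z$ be the last position before the box of radius $3t$ first meets $\Gamma$. Then $\Gamma$ misses $\Lambda_{3t}(z)$ and meets $\Lambda_{8t}(z)$.

Consider the event that $\Lambda_{2t}(z)$ is good and $\gamma_z$ is joined to $\Gamma$ by an open path in $\Lambda_{9t}(z)$. It contains $E_t(z)$. Since the path can be stopped when it first hits $\Gamma$, the event depends only on edges of $\Lambda_{9t}(z)$ that are not on $\Gamma$ and lie on the same side of $\Gamma$ as $z$. Starting points in $J$ different columns give $J$ independent events. The number $G$ of them that occur therefore satisfies
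\begin{equation}\label{eq:attach}
 \E\lambda^G\le(1-p_0(1-\lambda))^J\qquad(0<\lambda<1).
\end{equation}

\subsection{Counting large clusters and their good boxes}

The last bound in the next lemma is a quantitative form of the good-box estimates in \cite{J03} and \cite{BC13}. The argument with lowest crossings comes from those papers.

\begin{lemma}\label{lem:count}
Fix $p,q\ge1$ and $\lambda\in(0,1)$. For all integers $n,r,t\ge1$,
\begin{gather}
 \big\|\,|\bC_r|\,\big\|_q\le C\Big(\frac nr\Big)^2,\qquad
 \Big\|\sum_{\cD\in\bC_r\setminus\bC_{2r}}\Big(\frac{|\cD|}{s(r)}\Big)^p\Big\|_q\le C\Big(\frac nr\Big)^2,\label{eq:moments}\\
 \E\sum_{\cD\in\bC_r}\lambda^{|G_t(\cD)|}\le C\Big(\frac nr\Big)^2e^{-cr/t}.\label{eq:goodmany}
\end{gather}
\end{lemma}

\proof The bounds are trivial if $r<100$ or $r>2n+1$. Otherwise let $w=\lfloor r/20\rfloor$. A cluster in $\bC_r$ contains a path from some vertex $v$ to $\partial\Lambda_{2w}(v)$. So it contains a horizontal crossing of a rectangle
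\[
 Q=[iw,(i+1)w]\times\big([jw,(j+5)w]\cap[-n,n]\big)\subset[-n,n]^2,
\]
or the same holds with the coordinates exchanged. There are at most $C(n/r)^2$ such rectangles. By the triangle inequality it suffices to prove the bounds, without the factor $(n/r)^2$, for the clusters that cross one rectangle $Q$.

Let $R_1$ be the lowest open crossing of $Q$, and $R_{l+1}$ the lowest open crossing above $R_l$ and vertex-disjoint from it. Every crossing cluster contains some $R_l$. By RSW and BK, $R_l$ exists with probability at most $(1-c)^l$. This gives the first bound in \eqref{eq:moments}. The crossing clusters of diameter less than $2r$ lie in a fixed translate of $\Lambda_{3r}$. The second bound thus follows from Theorem \ref{thm:bcks}(i) and the Cauchy--Schwarz inequality.

For \eqref{eq:goodmany} we may assume $w\ge100t$, as otherwise \eqref{eq:moments} suffices. Since $2n\ge7w$, we may also assume, by reflection, that the top of $Q$ is at height at most $n-w$. Condition on $R_l=\Gamma$. This event does not depend on the edges above $\Gamma$ in the strip $[iw,(i+1)w]\times\mathbb R$. At least $w/(40t)$ columns in $20t\Z$ lie in the strip at distance more than $9t$ from its sides. In each of them, attach a good box to $\Gamma$ as in Section \ref{sec:good}, starting high above $Q$. The good boxes and connecting paths lie above $\Gamma$ and at most $17t$ above $Q$, hence in $\Lambda_n$. By \eqref{eq:attach}, the cluster $\cD$ of $\Gamma$ satisfies $\E[\lambda^{|G_t(\cD)|}\mid R_l=\Gamma]\le e^{-cr/t}$. Summing over $\Gamma$ and $l$ completes the proof. \qed

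\section{Proof of Theorems \ref{thm:gaps}, \ref{thm:llt} and \ref{thm:origin}}

\subsection{The contribution of one circuit}

\begin{lemma}\label{lem:circuit}
\begin{enumerate}[(i)]
\item For every $K>0$ there is a $c>0$ such that, for all large $t$ and all $t$-circuits $\gamma$, $\prob(X_\gamma\ge\E X_\gamma+Ks(t))\ge c$.
\item There is a universal $\lambda_0\in(0,1)$ with the following property. For $0<|\theta|\le\pi$ there is an integer $t(\theta)\ge1$ with $s(t(\theta))\le C/|\theta|$, such that $|\E e^{\mathrm i\theta X_\gamma}|\le\lambda_0$ for all $t(\theta)$-circuits $\gamma$.
\item There is a universal $c_2>0$ such that every $t$-circuit $\gamma$ has an integer $x_\gamma\ge0$ with $|x_\gamma-\E X_\gamma|\le Cs(t)$ and
\[
 \prob(X_\gamma=x)\ge c/s(t)\qquad\text{for all integers $x$ with }|x-x_\gamma|\le c_2s(t).
\]
\end{enumerate}
\end{lemma}

\proof We may assume that $\gamma$ lies in $A_{t,2t}(O)$.

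(i) Let $Y$ count the vertices that contribute to $X_\gamma$ and lie outside $\Lambda_t$. By \eqref{eq:sums},
\[
 \E[X_\gamma-Y]\le\sum_{v\in\Lambda_t}\prob(v\lra\partial\Lambda_t)\le Cs(t).
\]
By \eqref{eq:var} and Chebyshev's inequality, $\prob(Y\ge\E X_\gamma-Cs(t))\ge1/2$. Let $u=\lfloor t/(5\ell+9)\rfloor\ge1$. If $\cN(u,\ell)$ occurs and $\Lambda_u\lra\partial\Lambda_{2t}$, then the net lies in $\Lambda_t$ and is connected to $\gamma$. In that case Theorem \ref{thm:pi} gives
\[
 X_\gamma-Y\ge c_0|\Lambda_\ell|s(u)\ge c\,\ell^\alpha s(t).
\]
Choose $\ell$ large in terms of $K$. The three events used are increasing, and each has probability at least $c(\ell)>0$. So (i) follows from FKG.

(ii) Let $X'$ be an independent copy of $X_\gamma$. By (i), \eqref{eq:var} and Chebyshev's inequality, $\prob(X_\gamma-X'\ge s(t))\ge c$ for large $t$. By Chebyshev's inequality again, there is a universal $K_1$ with
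\[
 \prob\big(s(t)\le|X_\gamma-X'|\le K_1s(t)\big)\ge c .
\]
For $|\theta|$ below a small constant $\theta_0$, take $t=t(\theta)=L(1/(2K_1|\theta|))$. On the event above, $|\theta(X_\gamma-X')|$ lies in $[1/(2K_1),2]$. Hence
\[
 1-|\E e^{\mathrm i\theta X_\gamma}|^2=\E[1-\cos(\theta(X_\gamma-X'))]\ge c .
\]
For $\theta_0\le|\theta|\le\pi$ take $t(\theta)=1$. Then $\gamma=\partial\Lambda_2$, and $X_\gamma$ takes both values $0$ and $1$ with positive probability. This proves (ii). Note that, by \eqref{eq:s}, there is a universal $K_0$ such that
\begin{equation}\label{eq:scale}
 r/t(\theta)\ge\max\big\{100,\ c\sqrt{|\theta|s(r)}\big\}\qquad\text{whenever }|\theta|s(r)\ge K_0 .
\end{equation}

(iii) Suppose that $|\theta|s(t)\ge K_0$, and let $u=t(\theta)$. Consider the good boxes of scale $u$ in $\inte(\gamma)$, and let $G$ be the number of those whose circuit is connected to $\gamma$. Condition on the circuits of all these boxes and on all edges other than their inner edges. As in \eqref{eq:dec}, $X_\gamma$ is then a constant plus $G$ independent variables $X_{\gamma_z}$. So $|\E e^{\mathrm i\theta X_\gamma}|\le\E\lambda_0^G$. Apply \eqref{eq:attach} at scale $u$, with $\Gamma=\gamma$ and the starting points $(a,0)$, where $a\in20u\Z$ and $|a|\le t-3u$. Together with \eqref{eq:scale} this gives
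\[
 |\E e^{\mathrm i\theta X_\gamma}|\le C\exp\big(-c\sqrt{|\theta|s(t)}\big).
\]
This bound is trivial when $|\theta|s(t)<K_0$. By Fourier inversion, for all $x$,
\[
 |\prob(X_\gamma=x+1)-\prob(X_\gamma=x)|\le\int_{-\pi}^\pi|\theta|\,|\E e^{\mathrm i\theta X_\gamma}|\,d\theta\le C/s(t)^2 .
\]
By \eqref{eq:var}, some integer $x_\gamma$ within $Cs(t)$ of $\E X_\gamma$ has $\prob(X_\gamma=x_\gamma)\ge c/s(t)$. These two facts prove (iii). \qed

\subsection{Clusters of prescribed sizes: upper bounds}

For $m\in\Z^k$, let $\rho(m)$ be the expected number of ordered $k$-tuples $(\cD_1,\dots,\cD_k)$ of distinct clusters of $\Lambda_n$ with $|\cD_j|=m_j$ for all $j$. To control ranks we also need conditions on the remaining clusters. Let $M\ge1$, and let $\cS$ be a set of lists. Call a $k$-tuple \emph{admissible} if the sizes of those \emph{other} clusters that have at least $M$ vertices form a list in $\cS$. Define $\rho_\cS(m)$ like $\rho(m)$, but counting only admissible tuples. Let $B_\cS$ be the event that an admissible $k$-tuple exists, whatever its sizes.

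\begin{proposition}\label{prop:upper}
Fix $k\ge1$. For all $n,M\ge1$ there is a random variable $Z\ge0$ with $\|Z\|_2\le C$ such that, for every $\cS$ and all integer vectors $m,m'\in[M,\infty)^k$,
\begin{align}
 \rho_\cS(m)&\le\Big(\frac{\nu(M)}M\Big)^k\,\E[Z\one_{B_\cS}]\le C\Big(\frac{\nu(M)}M\Big)^k\,\prob(B_\cS)^{1/2},\label{eq:up}\\
 |\rho_\cS(m)-\rho_\cS(m')|&\le C\Big(\frac{\nu(M)}M\Big)^k\,\frac{\|m-m'\|}M.\label{eq:lip}
\end{align}
\end{proposition}

\proof We sort the tuples by their smallest diameter. Let $R$ be the largest power of $2$ with $R\le L(M)$, and let $p=4k+3$. The \emph{top class} consists of the tuples with all $\cD_j\in\bC_R$; for this class put $r=R$ and $w=1$. For a power of two $r<R$ and $l\le k$, the \emph{class $(r,l)$} consists of the tuples with all $\cD_j\in\bC_r$ for which $l$ is the first index with $\cD_l\notin\bC_{2r}$; for this class put $w=(|\cD_l|/s(r))^p$. Each tuple is in exactly one class. The weight $w$ will make the sum over $r$ converge.

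Fix a class. With sums over the admissible tuples in this class, define
\[
 F(m)=\E\sum w\,\one\{|\cD_i|=m_i\text{ for all }i\},\qquad
 \widehat F(\theta)=\E\sum w\,e^{\mathrm i\sum_i\theta_i|\cD_i|},
\]
for $m\in\Z^k$ and $\theta\in[-\pi,\pi]^k$. We claim that there are random variables $Z_\theta\ge0$, not depending on $\cS$, with
\begin{equation}\label{eq:claim}
 |\widehat F(\theta)|\le\E[Z_\theta\one_{B_\cS}],\qquad
 \|Z_\theta\|_2\le C\Big(\frac nr\Big)^{2k}\exp\big(-c\sqrt{\|\theta\|s(r)}\big).
\end{equation}

Let $K\ge K_0$ be a large universal constant. If $\|\theta\|s(r)<K$, let $Z_\theta$ be the sum of $w$ over the whole class; then \eqref{eq:claim} follows from \eqref{eq:moments}. Otherwise let $j$ be the first index with $|\theta_j|=\|\theta\|$, and let $t=t(\theta_j)$. By \eqref{eq:scale}, $r\ge100t$.

Call a good box of scale $t$ \emph{quiet} if $\inte(\gamma_z)$ contains no entire cluster of size at least $M$. Put $\delta=(1-\lambda_0)/4$. We have $s(t)\le Cs(r)/K\le CM/K$. By Theorem \ref{thm:bcks}(i) we can therefore choose $K$ such that, given $\cF_t$, each good box is quiet with probability at least $1-\delta$. Enlarge $\cF_t$ to a $\sigma$-field $\cF'$ by revealing which good boxes are quiet, and all inner edges of the others. Given $\cF'$, the configurations inside the circuits of the quiet boxes are independent, and for each of them
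\[
 \big|\E[e^{\mathrm i\theta_jX_{\gamma_z}}\mid\cF']\big|\le\lambda_1:=\frac{\lambda_0+\delta}{1-\delta}<1 .
\]
Let $G'(\cD)$ be the number of quiet boxes with centre in $G_t(\cD)$.

Identify each $\cD\in\bC_r$ with $\cD^\circ$, so that the tuples in our class are determined by $\cF'$. Fix such a tuple. Given $\cF'$, the inner edges of the quiet boxes of $\cD_j$ do not affect the sizes $|\cD_i|$, $i\ne j$. They do not affect admissibility either, because apart from $\cD_j$ they only change clusters of size less than $M$. By \eqref{eq:dec}, $|\cD_j|$ is a nonnegative constant plus $G'(\cD_j)$ independent nonnegative variables $X_{\gamma_z}$. If $w$ involves $|\cD_j|$, expand the $p$-th power: each term contains at most $p$ of these variables. Each of the remaining variables contributes a factor of modulus at most $\lambda_1$. Writing $I$ for the indicator of admissibility, we get
\[
 \big|\E[I\,w\,e^{\mathrm i\sum_i\theta_i|\cD_i|}\mid\cF']\big|\le\lambda_1^{G'(\cD_j)-p}\,\E[I\,w\mid\cF'] .
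\]
So the first inequality in \eqref{eq:claim} holds with $Z_\theta=\sum w\,\lambda_1^{G'(\cD_j)-p}$, where the sum is now over the whole class.

For the second inequality, put $Y=\sum_{\cD\in\bC_r}\lambda_1^{G'(\cD)}\le|\bC_r|$. Put $V=|\bC_r|$ for the top class, and $V=\sum_{\cD\in\bC_r\setminus\bC_{2r}}(|\cD|/s(r))^{2p}$ otherwise. The Cauchy--Schwarz inequality for the sum over tuples gives
\[
 Z_\theta^2\le C|\bC_r|^{2k-2}\,VY\le C|\bC_r|^{2k-3/2}\,V\,Y^{1/2}.
\]
Moreover $\E[\lambda_1^{G'(\cD)}\mid\cF_t]\le(\lambda_0+2\delta)^{|G_t(\cD)|}$, so $\E Y\le C(n/r)^2e^{-cr/t}$ by \eqref{eq:goodmany}. H\"older's inequality and \eqref{eq:moments} give $\E Z_\theta^2\le C(n/r)^{4k}e^{-cr/t}$. With \eqref{eq:scale}, this proves \eqref{eq:claim}.

It remains to invert the transform and sum over the classes. Let $h=L(M)/r\ge1$ and $\nu=\nu(M)$. Then $(n/r)^2=\nu h^2$, and $ch\le M/s(r)\le h^2$ by \eqref{eq:s}. Let $Z^*=\int_{[-\pi,\pi]^k}Z_\theta\,d\theta$. From \eqref{eq:claim} and Fourier inversion,
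\begin{gather*}
 F(m)\le\E[Z^*\one_{B_\cS}],\qquad\|Z^*\|_2\le C(n/r)^{2k}s(r)^{-k}\le Ch^{4k}(\nu/M)^k,\\
 |F(m)-F(m')|\le C(n/r)^{2k}s(r)^{-k-1}\|m-m'\|\le Ch^{4k+2}(\nu/M)^k\,\|m-m'\|/M .
\end{gather*}
The class contributes $u(m)F(m)$ to $\rho_\cS(m)$, where $u=1$ for the top class (for which $h<2$) and $u(m)=(s(r)/m_l)^p$ for the class $(r,l)$. On $[M,\infty)^k$ the function $u$ is at most $Ch^{-p}$ and has Lipschitz constant at most $Ch^{-p}/M$. There are at most $k$ classes for each $r$, so the sum of $h^{4k+2-p}=h^{-1}$ over all classes is bounded. This gives \eqref{eq:lip}, and also \eqref{eq:up} with $Z=C(M/\nu)^k\sum_{\text{classes}}h^{-p}Z^*$. \qed

\subsection{Clusters of prescribed sizes: lower bounds}

We first show that a sum of many circuit contributions can hit every integer in a long interval.

\begin{lemma}\label{lem:steer}
For every $K>0$ there is a $J_0$ such that for each $J\ge J_0$ the following holds, with some $c>0$, for all large $t$. If $\gamma_1,\dots,\gamma_J$ are $t$-circuits with disjoint interiors and $y\in[0,KJs(t)]$ is an integer, then
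\[
 \prob\Big(\sum_{i=1}^J(X_{\gamma_i}-x_{\gamma_i})=y\Big)\ge\frac c{s(t)}.
\]
\end{lemma}

\proof Put $\xi_i=X_{\gamma_i}-x_{\gamma_i}$, $H=c_2s(t)$ and $y_i=y-\xi_1-\dots-\xi_i$. By Lemma \ref{lem:circuit}(i) and \eqref{eq:var}, there is a $K'$, depending only on $K$, such that $\prob(3Ks(t)\le\xi_i\le K's(t))\ge c$. For $i=1,\dots,J-1$ in turn, require that
\[
 \xi_i\in\begin{cases}
 [3Ks(t),K's(t)]&\text{if }y_{i-1}>H,\\
 [0,H]&\text{if }0\le y_{i-1}\le H,\\
 [-H,-H/2]&\text{if }y_{i-1}<0 .
 \end{cases}
\]
By Lemma \ref{lem:circuit}(iii) and the choice of $K'$, each requirement is met with conditional probability at least $c$. Suppose that all are met. After at most $J/3+1$ steps, $y_i$ lies in $[-K's(t),H]$. After at most $2K'/c_2+1$ further steps it lies in $[-H,H]$, and then it stays there. So $|y_{J-1}|\le H$ if $J_0$ is large. Finally, $\xi_J=y_{J-1}$ with conditional probability at least $c/s(t)$. \qed

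\begin{proposition}\label{prop:lower}
For every $\eta>0$ there is a $c>0$ such that, for all large $m$,
\[
 \prob\big(\Lambda_{\eta L(m)}\text{ contains a cluster of $\Z^2$ of size }m\big)\ge c/m .
\]
\end{proposition}

\proof Let $\ell,t\ge1$ be integers, to be chosen below. Put $J=|\Lambda_\ell|$, $R=(5\ell+9)t$ and $\cN=\cN(t,\ell)$. We use the notation of Section \ref{sec:good} with $n=2R$. Let $\cK$ be the cluster of $\Lambda_{2R}$ that contains $\gamma_O$, with $\cK=\emptyset$ if $\Lambda_{2t}$ is not good. Let $\mu=\E[\,|\cK|\mid\cF_t]$.

Every $v\in\cK$ is connected to $\partial\Lambda_t(v)$. This connection is independent of the family of events $E_t(z)$ with $\|z-v\|>10t$, and at most $25$ other events $E_t(z)$ appear in $\cN$. By FKG, $\prob(v\in\cK\mid\cN)\le p_0^{-25}\pi(t)$. Given $\cF_t$, both $|\cK|$ and $\one_\cN$ are increasing in the inner edges. A second use of FKG therefore gives
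\[
 \E[\mu\mid\cN]\le\E[\,|\cK|\mid\cN]\le CJs(t).
\]
The event that $\Lambda_R$ is not connected to $\partial\Lambda_{2R}$ is independent of $\cN$, and by RSW its probability exceeds a universal constant. So, by Markov's inequality, the $\cF_t$-measurable event
\[
 A=\big\{\cK\cap\partial\Lambda_{2R}=\emptyset,\ \ |G_t(\cK)|\ge J,\ \ \mu\le CJs(t)\big\}
\]
has probability at least $c\,p_0^J$, for a suitable universal $C$. On $A$, the set $\cK$ is a cluster of $\Z^2$. Also $|G_t(\cK)|\le CJ$, so by \eqref{eq:dec} and Lemma \ref{lem:circuit}(iii) there is a universal $K_2\ge1$ such that, on $A$,
\[
 0\le x^*:=|\cK^\circ|+\sum_{z\in G_t(\cK)}x_{\gamma_z}\le K_2Js(t).
\]

Now take $t=L(m/(4K_2J))$, so that $K_2Js(t)\le m\le4K_2Js(t)$. By Theorem \ref{thm:pi}, $s(2R)\le C\ell^{-\alpha}Js(t)\le C\ell^{-\alpha}m$. In view of \eqref{eq:s} we can fix $\ell$, depending only on $\eta$, such that $2R\le\eta L(m)$ and such that $J$ exceeds the number $J_0$ of Lemma \ref{lem:steer} for $K=4K_2$. Apply that lemma to the circuits $\gamma_z$, $z\in G_t(\cK)$, with $y=m-x^*$. For large $m$ it gives $\prob(|\cK|=m\mid\cF_t)\ge c/s(t)\ge c/m$ on $A$. \qed

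To keep the remaining clusters small we use a simple observation. Suppose we condition on the event that given vertex sets are clusters of a subgraph $H$ of a box. The edges with no endpoint in these sets are then still unconditioned. Hence
\begin{equation}\label{eq:rest}
 \begin{split}
 &\prob(\text{all other clusters of $H$ have size}<M\mid\text{the given sets are clusters})\\
 &\qquad\ge\prob(\text{all clusters of the box have size}<M).
 \end{split}
\end{equation}

\begin{corollary}\label{cor:lower}
Fix $k\ge1$ and $0<a<b$. For large $n$ and integers $bs(n)\ge m_1\ge\dots\ge m_k\ge as(n)$,
\[
 \prob(S_1=m_1,\dots,S_k=m_k,\ S_{k+1}<m_k)\ge c\,s(n)^{-k}.
\]
\end{corollary}

\proof Take $k$ disjoint translates of $\Lambda_{\lfloor n/(2k)\rfloor}$ in $\Lambda_n$, and choose $\eta$ such that $\eta L(bs(n))\le n/(4k)$. Proposition \ref{prop:lower} and independence give $\rho(m)\ge cs(n)^{-k}$. By \eqref{eq:rest}, the probability in the statement is at least $\rho(m)\prob(S_1<as(n))/\aut(m)$. Now use Theorem \ref{thm:bcks}(ii). \qed

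\subsection{Independent uniform points among the cluster sizes}

The next two lemmas provide the uniformity in $k$ in Theorem \ref{thm:gaps}.

\begin{lemma}\label{lem:uniform}
Fix an integer $b\ge2$. There are $M_0,c,q>0$ such that the following holds for all integers $M\ge M_0$ and $n\ge L(M)$. The list of those cluster sizes in $\Lambda_n$ that are at least $M$ has the law of $\cA\cup\{U_1,\dots,U_J\}$, where
\begin{itemize}
\item $\cA$ is a random list, and $J$ is binomial with at least $c\nu(M)$ trials and success probability $q$;
\item $U_1,U_2,\dots$ are uniform on $\{M,\dots,bM\}$, and are independent of each other and of $(\cA,J)$.
\end{itemize}
\end{lemma}

\proof Let $u=\lfloor L(M)/4\rfloor$, and take at least $c\nu(M)$ disjoint boxes $\Lambda_{3u}(z)$ in $\Lambda_n$. By RSW, each of them contains a closed dual circuit around $\Lambda_{2u}(z)$ with probability at least $c$. Condition on the outermost such circuits, and on all edges except those with both endpoints inside one of them. The subgraphs $H$ enclosed by the circuits carry independent percolation configurations. Their clusters are clusters of $\Lambda_n$, and all other clusters of $\Lambda_n$ are determined.

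Choose $\eta$, depending only on $b$, such that $\eta L(bM)\le u$. Note that $s(3u)\le CM$. Let $m\in\{M,\dots,bM\}$. By Proposition \ref{prop:lower}, \eqref{eq:rest} and Theorem \ref{thm:bcks}(ii), with probability at least $c/M$ the graph $H$ has one cluster of size $m$ and no other cluster of size at least $M$. So the law of the list contributed by $H$ is a mixture in which a single uniform point has weight at least $c$. Reduce this weight, if necessary, so that its product with the probability of the dual circuit is a fixed constant $q$. Sample each list by first choosing a component of the mixture. Let $J$ be the number of boxes in which the uniform component is chosen, and let $\cA$ collect all other entries. \qed

\begin{lemma}\label{lem:holes}
Let $M\geq1$ be a power of $2$, let $i\ge0$, and let $T_i(M)$ be the number of integers $x\in[M,2M)$ with $N(x)=i$. Then $\|T_i(M)\|_2\le C(1+M/\nu(M))$, with $C$ universal.
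\end{lemma}

\proof Since $T_i(M)\le M$, we may assume that $M$ is large and $\nu(M)\ge1$. Apply Lemma \ref{lem:uniform} with $M/2$ in place of $M$ and $b=8$, and condition on $(\cA,J)$. Suppose first that $J\ge1$. Let $a(x)$ be the number of entries of $\cA$ that are at least $x$.

Let $M\le x\le x+d<2M$. If $N(x)=N(x+d)=i$, then no $U_j$ lies in $[x,x+d)$. The latter event has probability at most $e^{-Jd/(4M)}$. Given that event, $N(x)-a(x)$ is binomial with parameters $J$ and
\[
 q_x=\frac{4M-x-d+1}{7M/2+1-d}\in\Big[\frac12,\frac78\Big].
\]
By the standard local bound for the binomial law, it equals $i-a(x)$ with probability at most $CJ^{-1/2}e^{-cz_x^2/J}$, where $z_x=i-a(x)-Jq_x$. Since $a(x)$ is nonincreasing, $z_{x+1}-z_x\ge J/(4M)$. The sum of these bounds over $x$ is therefore at most $C(1+M/J)$. Summing also over $d$,
\[
 \E[T_i(M)^2\mid\cA,J]\le C\Big(1+\frac MJ\Big)\sum_{d\ge0}e^{-Jd/(4M)}\le C\Big(1+\frac M{J+1}\Big)^2 .
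\]
The final bound also holds for $J=0$. Since $J$ is binomial, $\E(J+1)^{-2}\le C\nu(M)^{-2}$, and the lemma follows. \qed

\subsection{Proof of Theorem \ref{thm:gaps}}

For bounded $n$ the right-hand sides are bounded below, and so are the left-hand sides (consider the configuration with all edges closed). So we assume that $n$ is large. Put $\sigma=s(n/\sqrt k)$. By \eqref{eq:s} and \eqref{eq:nu}, $\sigma\ge c\sqrt n$ and $\nu(\sigma)\asymp k$. Also by \eqref{eq:nu}, there is a universal $a_0\in(0,1)$ such that
\begin{equation}\label{eq:a0}
 \nu(M)\ge c\,\sigma/M\quad\text{and}\quad c_1\nu(M)\ge k+1\qquad\text{for }1\le M\le a_0\sigma .
\end{equation}

\noindent\emph{Upper bounds.} We show that
\begin{equation}\label{eq:point}
 \prob(\Delta_k=d)\le Ck/\sigma\qquad\text{for all }d\ge0 .
\end{equation}
Summation over $d\le g$ then gives the upper bound in \eqref{eq:one}. A further summation over the ranks $i\le k$ gives the one in \eqref{eq:min}, because $s(n/\sqrt i)\ge c\sigma$. In proving \eqref{eq:point} we may assume $k\le\sigma$.

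Let $M$ be a power of $2$ and $x\in[M,2M)$ an integer. Let $\cS_x$ be the set of lists with at least $k-1$ entries $\ge x$ and at most $k-1$ entries $>x$. If $S_{k+1}=x$ and $\Delta_k=d$, then the clusters of ranks $k$ and $k+1$ form an admissible pair for $\cS_x$, with sizes $(x+d,x)$. On $B_{\cS_x}$ we have $N(x)\ge k-1$ and $N(x+1)\le k+1$. Let $I_M$ be the number of $x\in[M,2M)$ that satisfy these two inequalities. We apply \eqref{eq:up} to pairs, and use that $Z$ does not depend on $x$:
\begin{equation}\label{eq:block}
 \prob\big(\Delta_k=d,\ M\le S_{k+1}<2M\big)\le\Big(\frac{\nu(M)}M\Big)^2\E[ZI_M]\le C\Big(\frac{\nu(M)}M\Big)^2\|I_M\|_2 .
\end{equation}

The values of $x$ counted by $I_M$ form an interval, and all but the smallest satisfy $k-1\le N(x)\le k+1$. So $\|I_M\|_2\le C(1+M/\nu(M))$ by Lemma \ref{lem:holes}. For $M>a_0\sigma$ we have $\nu(M)\le Ck$. Hence the sum of \eqref{eq:block} over these $M$ is at most $C(k/\sigma+k^2/\sigma^2)\le Ck/\sigma$.

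For $M\le a_0\sigma$ we use $I_M\le M\one\{N(2M)\le k+1\}$ instead. By \eqref{eq:many} and \eqref{eq:a0}, the right-hand side of \eqref{eq:block} is then at most $C\nu(M)^2e^{-c\nu(M)}/M\le CM/\sigma^2$. Similarly, $\prob(S_{k+1}=0)\le\prob(N(2)\le k)\le C/\sigma^2$. Therefore
\begin{equation}\label{eq:small}
 \prob(\Delta_k=d,\ S_{k+1}<a\sigma)\le Ca/\sigma\qquad(1/\sigma\le a\le a_0),
\end{equation}
and all $M\le a_0\sigma$ together contribute at most $C/\sigma$. This proves \eqref{eq:point}.

\medskip\noindent\emph{Lower bounds.} Let $k_0$ be a large universal constant. For $k\le k_0$, apply Corollary \ref{cor:lower} to the $k+1$ largest clusters, with $a=1$ and $b=3$. Summing over the vectors $m$ with $m_k-m_{k+1}\le g$ gives $\prob(\Delta_k\le g)\ge c\min\{1,(g+1)/s(n)\}$. This implies both lower bounds.

Now let $k>k_0$ and $M=\lfloor a_0\sigma\rfloor$, so that $\nu(M)\asymp k$. By monotonicity in $g$ we may assume $g\le M$. By \eqref{eq:many}, \eqref{eq:tail} and Markov's inequality, the event
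\[
 A=\{S_{k+1}\ge2M,\ \ S_k<(b-1)M\}
\]
has probability at least $0.9$ if $b$ and $k_0$ are large universal integers. Represent the sizes as in Lemma \ref{lem:uniform}. After increasing $k_0$, with probability at least $1/2$ we have both $J\ge\max\{2,ck\}$ and $\prob(A\mid\cA,J)\ge1/2$. From now on we condition on such a value of $(\cA,J)$. We use the second moment method in the following form: if $T\ge0$ and
\begin{equation}\label{eq:second}
 \E T^2\le3\,\E T+C(\E T)^2,
\end{equation}
then $\prob(T>0)\ge c\min\{1,\E T\}$. Put $\beta=(g+1)/M$.

For \eqref{eq:min}, let $T$ count the pairs $j<l\le J$ such that $U_j,U_l\ge(b-1)M$, $|U_j-U_l|\le g$, and at most $k-1$ other entries of the list are $\ge(b-1)M$. If $T>0$, then $\Delta_i\le g$ for some $i\le k$. The condition on the other entries is independent of $(U_j,U_l)$ and holds on $A$. So $\E T\ge cJ^2\beta$. Two different pairs, disjoint or not, are both counted with probability at most $C\beta^2$. Hence \eqref{eq:second} holds, and the lower bound in \eqref{eq:min} follows.

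For \eqref{eq:one}, let $x_j$ be the $k$-th largest entry of the list with $U_j$ removed; missing entries count as $0$. Let $T$ count the $j\le J$ with $x_j-g\le U_j\le x_j$. For such $j$ we have $S_k=x_j$ and $S_{k+1}\ge U_j$, so $\Delta_k\le g$. The variable $x_j$ is independent of $U_j$, and it lies in $[2M,bM]$ on $A$. So $\E T\ge cJ\beta$.

Suppose that $j\ne l$ are both counted. Let $y'\ge y$ be the entries of ranks $k-1$ and $k$ in the list with both $U_j$ and $U_l$ removed. Then $y\le S_k\le y'$. If $S_k\in\{y,y'\}$, then $U_j$ and $U_l$ both lie in $[y-g,y]$ or both lie in $[y'-g,y']$, which has probability at most $2\beta^2$. Otherwise $x_j=U_l$ and $x_l=U_j$, and these are the only two entries equal to $S_k$. This can happen for at most one unordered pair, and only if $T>0$. Hence $\E T^2\le3\,\E T+2J^2\beta^2$. So \eqref{eq:second} holds, and the lower bound in \eqref{eq:one} follows. \qed

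\subsection{Proof of Theorem \ref{thm:llt}}

Write $s=s(n)$. By Theorem \ref{thm:bcks}(i) and \eqref{eq:many}, the limit law is carried by $W_k$.

(i) Fix $0<a<b$, and consider integer vectors $m\in W_k\cap[as,bs]^k$. We use Proposition \ref{prop:upper} with $M=as$. Let $\cS(y)$ be the set of lists with all entries less than $y$, and put
\[
 h_n(m)=\rho_{\cS(m_k)}(m)=\aut(m)\,\prob(S_1=m_1,\dots,S_k=m_k,\ S_{k+1}<m_k).
\]
By \eqref{eq:up} and Corollary \ref{cor:lower}, $h_n(m)\asymp s^{-k}$. For $as\le y\le y'$, the bound \eqref{eq:up} for $k+1$ clusters gives
\[
 0\le\rho_{\cS(y')}(m)-\rho_{\cS(y)}(m)\le\sum_{y\le x<y'}\rho(m,x)\le C(y'-y)s^{-k-1}.
\]
Together with \eqref{eq:lip}, this shows that the functions $m/s\mapsto s^kh_n(m)$ are Lipschitz, uniformly in $n$. Dropping the condition $S_{k+1}<m_k$ changes the probability above by at most $\rho(m,m_k)\le Cs^{-k-1}$.

Extend these functions to $W_k\cap[a,b]^k$ with the same Lipschitz constant. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges uniformly to a positive Lipschitz function. Only $O(s^{k-1})$ vectors $m$ have $\aut(m)>1$. So, by Riemann sums, this function is a density of the limit law on $W_k\cap[a,b]^k$. A continuous density is unique. Hence the convergence holds along the whole given sequence, and the limits for different $a,b$ agree. This proves (i).

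(ii) Let $D$ be the event that $\Delta_i\le g$ for some $i\le k-1$. We claim that for every $\delta>0$, all sufficiently small $a$ and all sufficiently large $b$,
\begin{equation}\label{eq:tight}
 \prob\big(D\cap\{S_k<as\text{ or }S_1>bs\}\big)\le\delta\,(g+1)/s\qquad\text{for large }n.
\end{equation}
Fix $i\le k-1$ and $d\le g\le s$. By \eqref{eq:small} and \eqref{eq:up}, for small $a'$ and large $b'$,
\[
 \prob\big(\Delta_i=d,\ S_{i+1}\notin[a's,b's]\big)\le\frac{Ca'}s+C\sum_{x>b's}\frac{\nu(x)^2}{x^2}\le\frac Cs\Big(a'+\frac1{b'}\Big).
\]
Fix $a'$ and $b'$ so that this is at most $\delta/(2ks)$. Let $x\in[a's,b's]$, and let $a<a'$ be small and $b>b'+1$. We apply \eqref{eq:up} twice to a pair of sizes $(x+d,x)$. With $M=as$, and $\cS$ the set of lists with at most $k$ entries, \eqref{eq:nu} and \eqref{eq:many} give
\[
 \prob(\Delta_i=d,\ S_{i+1}=x,\ S_k<as)\le Ca^{-6}e^{-c/a}s^{-2}.
\]
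With $M=a's$, and $\cS$ the set of lists with an entry larger than $bs$, Theorem \ref{thm:bcks}(i) gives
\[
 \prob(\Delta_i=d,\ S_{i+1}=x,\ S_1>bs)\le C(a')^{-6}e^{-cb}s^{-2}.
\]
Summing over $x$, $d$ and $i$ proves \eqref{eq:tight}.

Next, sum the formula in (i) over those $m\in W_k\cap[as,bs]^k$ for which $m_i-m_{i+1}\le g$ for some $i$. Vectors with two such indices contribute $O((g+1)^2/s^2)=o((g+1)/s)$. For the others, $\aut(m)=2$ if the small difference is $0$, and $\aut(m)=1$ if it is one of $1,\dots,g$. Since $f$ is continuous and $g=o(s)$,
\[
 \prob\big(D\cap\{S_k\ge as,\ S_1\le bs\}\big)=(\kappa_{a,b}+o(1))\,\frac{2g+1}s,
\]
where $\kappa_{a,b}>0$ is defined like $\kappa$, with the integrals restricted to $[a,b]^{k-1}$. By Theorem \ref{thm:gaps}, $\kappa_{a,b}$ is bounded uniformly in $a$ and $b$, so $\kappa<\infty$. Now let $a\to0$ and $b\to\infty$, and use \eqref{eq:tight}. \qed

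\subsection{Proof of Theorem \ref{thm:origin}}

For a single size $m$, the quantity $m\rho(m)$ is the expected number of vertices in clusters of $\Lambda_n$ of size $m$. Hence $m\rho(m)/|\Lambda_n|\to\prob(|\cC(O)|=m)$ as $n\to\infty$. By \eqref{eq:up} with $M=m$, we have $\rho(m)\le C\nu(m)/m$. For large $m$ and $n\ge2L(m)$, Proposition \ref{prop:lower} with $\eta=1$, applied in disjoint translates of $\Lambda_{2L(m)}$, gives $\rho(m)\ge c\nu(m)/m$. Since every $m\ge1$ has positive probability, we conclude that
\[
 \prob(|\cC(O)|=m)\asymp L(m)^{-2}\qquad(m\ge1).
\]
Summation over the sizes in $[m,2m]$ gives $\prob(|\cC(O)|\ge m)\ge cm/L(m)^2$, and \eqref{eq:tail} is the matching upper bound. \qed

\end{document}
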